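\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{assertion}{Assertion}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{ddef}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\Pe}{\mathbb{P}^{1}_{\R}}
\newcommand{\ic}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Logarithmic models and polynomial phase portraits in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which flows on the sphere, or on the plane, with finitely many singular points are topologically equivalent to polynomial vector fields. Bendixson's sectorial decomposition and the finiteness of limit cycles give necessary conditions. We prove that they are sufficient for flows without period annuli, which removes the additional hypothesis from a theorem of Schecter and Singer. They are also sufficient for flows without limit polycycles, and then the polynomial vector field can be chosen with a Darboux first integral. We also characterize the phase portraits formed by the level curves of a real rational function. The local ingredient is that every sectorial decomposition is, topologically, that of a real meromorphic function.
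\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article deals with the following inverse problem:

\medskip
\noindent
{\it Which flows on the sphere, or on the plane, have the phase portrait of a polynomial vector field?}
\medskip

\noindent
A phase portrait is a flow taken up to topological equivalence, and all our flows have finitely many singular points. Two restrictions are classical. By Bendixson \cite{bendixson}, a non-monodromic singular point has a finite decomposition into hyperbolic, parabolic and elliptic sectors. By \'Ecalle \cite{ecalle} and Ilyashenko \cite{ilyashenko}, there are finitely many limit cycles. We say that a continuous flow with these features is of \emph{finite type} (Definition \ref{def-finite-type}).

We prove that there is no other restriction if the flow has no period annulus (Theorem \ref{teo-polynomial}). The same holds if it has no limit polycycle, that is, no circuit of separatrices onto which orbits spiral (Theorem \ref{teo-log-model}). Only the flows having both a period annulus and a limit polycycle escape these two theorems, and we have not settled that case.

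The closest earlier result that we know is due to Schecter and Singer \cite{ss}. They realized by polynomial vector fields the $C^{1}$ flows on the sphere with finitely many singular orbits and no open set of closed orbits, under an additional hypothesis on the separatrix cycles. Theorem \ref{teo-polynomial} removes this hypothesis, and Theorem \ref{teo-log-model} allows open sets of closed orbits. Other work on the inverse problem prescribes only a part of the portrait \cite{sverdlove,lr}. In particular, Llibre and Rodr\'iguez \cite{lr} realized every configuration of limit cycles by a polynomial vector field with a Darboux first integral. Theorem \ref{teo-log-model} obtains such a first integral while prescribing all singular points and separatrices as well.

Our point of departure is the theory of logarithmic models, which are closed meromorphic $1$-forms with simple poles built upon given geometric data. They were constructed for complex germs in \cite{corral,canocorral} and for real germs in \cite{corralsanz,bm}. Bretas and Mol \cite{bm} asked which sectorial models are realized by real analytic vector fields. For the models that they call $\ell$-analytic, they obtained realizations by logarithmic forms and by real meromorphic functions. The global counterpart of their work is our second question:

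\medskip
\noindent
{\it Which flows are defined, up to topological equivalence, by a closed rational $1$-form, and which by the level curves of a real rational function?}
\medskip

\noindent
For rational functions the answer is complete: they give exactly the flows of finite type with no limit cycle and no limit polycycle (Theorem \ref{teo-rational}). Closed rational forms give all flows of finite type without limit polycycles, whereas a limit polycycle can be a topological obstruction to their existence (Proposition \ref{prop-obstruction}).

The method is to realize a flow together with a transverse invariant measure. A closed form determines such a measure, and a small exact perturbation of the form, flat enough at the singular points, does not change the foliation. In this way connections and period annuli survive polynomial approximation. Limit polycycles may be incompatible with closed forms. For them we use local first integrals multiplied by $e^{c\arg z}$, which allow all the return maps to be hyperbolic at once. Several of the tools are classical. Transverse parameters for curve families go back to Kaplan \cite{kaplan}, the smoothing of flows to Gutierrez \cite{gutierrez}, and the path method to Moser \cite{moser}. The plan of approximating a smooth model and then restoring its connections is that of \cite{ss}.

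Section \ref{sec-flows} contains the definitions and Section \ref{sec-approximation} the approximation lemma. In Section \ref{sec-local} we prove Theorem \ref{teo-local}: every sectorial decomposition, with prescribed rational weights, is realized by a real meromorphic function. Unlike \cite{bm}, we do not prescribe the curves that bound the sectors. These germs are assembled into a smooth vector field in Section \ref{sec-smooth}. Theorems \ref{teo-log-model} and \ref{teo-rational} are proved in Section \ref{sec-log} and Theorem \ref{teo-polynomial} in Section \ref{sec-polynomial}. We close with some examples in Section \ref{sec-examples}.

\section{Sectorial models and flows of finite type}
\label{sec-flows}

A \emph{flow} is a continuous action of $\R$ on the sphere $\Sp\subset\R^{3}$ with a finite set $P$ of singular points. A \emph{topological equivalence} is a homeomorphism taking oriented orbits to oriented orbits. A \emph{polynomial vector field} on $\Sp$ is the restriction of a polynomial vector field on $\R^{3}$ tangent to $\Sp$. A function or vector field is \emph{regular} if it is a quotient of polynomials whose denominator has no real zero on its domain.

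Stereographic projection from a singular point exchanges polynomial vector fields on the sphere and on the plane, up to a positive factor. Hence our results also hold for flows on $\R^{2}$, with the point at infinity counted as a singular point. We use \cite{algm} as a reference for the Poincar\'e--Bendixson theory.

\subsection{Sectorial models}

The \emph{parabolic} and \emph{elliptic sectors} are the one-point compactifications of $[0,1]\times[0,\infty)$ and $(0,1]\times\R$, with vertical orbits. The \emph{hyperbolic sector} is a neighborhood of the origin in the closed quadrant, with the orbits of $x\partial_{x}-y\partial_{y}$. A singular point $p$ is \emph{sectorial} if it has a neighborhood obtained by gluing finitely many sectors along half-orbits. Sinks and sources are included. After shrinking the neighborhood, each elliptic sector lies between two parabolic ones.

The germs of half-orbits tending to $p$ are cyclically ordered. The hyperbolic and elliptic sectors divide them into intervals, which we call \emph{pencils}. Each loop of an elliptic sector contributes one half-orbit to each adjacent pencil. A pencil between two hyperbolic sectors may consist of a single half-orbit. Every other pencil contains a parabolic sector. Consecutive pencils are alternately incoming and outgoing.

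A \emph{transverse measure} is a holonomy invariant family of measures on transversals. We require them to have no atoms, to have full support and to be finite on compact sets. The \emph{weight} of a pencil is the measure of the set of its half-orbits. A closed $1$-form $\eta$ without zeroes defines a foliation with transverse measure $|\eta|$. We orient it so that the local primitives of $\eta$ increase from right to left.

\begin{ddef}
A \emph{sectorial model} is a cyclic word of even length in the letters $h$ and $e$, with a rational weight $w\geq0$ in each gap between consecutive letters. The gaps are marked alternately as incoming and outgoing. The weight is positive in every gap adjacent to a letter $e$, and in the single gap of the empty word. A sectorial point with a transverse measure \emph{realizes} the model if its hyperbolic and elliptic sectors spell the word and its pencils have the given directions and weights.
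\end{ddef}

\begin{lem}
\label{lem-uniqueness}
Two germs realizing the same sectorial model are topologically equivalent by a homeomorphism that preserves the transverse measures. The same holds for two centers whose closed orbits have finite total measure.
\end{lem}
\begin{proof}
Choose the neighborhoods so that all hyperbolic and elliptic sectors have the same small mass. Corresponding parabolic sectors then have equal masses. The orbit space of a sector is an interval, and the measures determine a homeomorphism between corresponding intervals. In each of the three standard sectors, a homeomorphism of the orbit space is induced by an equivalence. By sliding along the orbits, this equivalence can be prescribed on the bounding half-orbits. We can therefore glue these maps. For centers, match the closed orbits that enclose the same mass.
\end{proof}

\subsection{Flows of finite type}

\begin{ddef}
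\label{def-finite-type}
A flow is of \emph{finite type} if:
\begin{enumerate}[label=(F.\arabic*)]
\item each singular point is sectorial or is a center;
\item there are finitely many isolated closed orbits, called \emph{limit cycles}, and every other closed orbit has a neighborhood filled with closed orbits.
\end{enumerate}
\end{ddef}

An analytic vector field on $\Sp$ with isolated zeroes is of finite type, by \cite{bendixson,ecalle,ilyashenko}. We use this fact only for the ``only if'' parts of our theorems.

A \emph{separatrix} is an orbit containing a half-orbit that bounds a hyperbolic sector. It is a \emph{connection} if this happens at both of its ends. Fix a side, left or right. If the positive half of an orbit bounds a hyperbolic sector on that side, we call the orbit through the other boundary of the sector its \emph{successor}. A \emph{polycycle} is a cyclic sequence of successors, taken together with its side. Its orbits are its \emph{edges}.

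A polycycle has a return map on a half-transversal. By (F.2), close to the polycycle the set of fixed points of this map is open and closed. Hence there are two possibilities. Either the map is the identity, and the polycycle bounds a \emph{period annulus}, an open annulus of closed orbits. Or it has no fixed point, and we have a \emph{limit polycycle}.

We denote by $L$ the union of the limit cycles and by $\Lambda$ the closure of the union of the limit polycycles. A \emph{spiral side} is a side of a limit cycle or the side of a limit polycycle. It carries an annulus, bounded by a transverse circle, in which all orbits spiral. Every non-closed orbit has an initial \emph{end} and a final \emph{end}, each of which is a pencil or a spiral side.

\section{Approximation of closed $1$-forms}
\label{sec-approximation}

We shall need to approximate closed forms in two situations.
\begin{enumerate}[label=(\roman*)]
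\item $M=K=\Sp$, $D=\emptyset$ and $\eta_{0}=\sum_{C}a_{C}\,df_{C}/f_{C}^{m_{C}}$. Here $a_{C}\neq0$, $m_{C}\in\{1,2\}$, and the zero sets of the polynomials $f_{C}$ are disjoint circles $C$ along which $df_{C}\neq0$.
\item $M$ is obtained from $\R^{2}$ by blowing up points over the origin, $K=D$ is the exceptional divisor, and $\eta_{0}=0$.
\end{enumerate}
In both cases $M$ is a non-singular real affine algebraic surface \cite{bcr}. Let $Q\subset K$ be a finite set that contains the corners of $D$ and avoids the circles $C$.

\begin{lem}
\label{lem-approximation}
Let $\Gamma$ be a smooth complex valued function near $K$, real analytic near $Q$ and without zeroes outside $Q$. Suppose that $\eta=\eta_{0}+d\arg\Gamma$ has no zero outside $Q$, and that neither has its restriction to $D$. Then there are a complex valued regular function $G$ on $M$, without zeroes near $K$ outside $Q$, and a homeomorphism $\psi$ between neighborhoods of $K$, such that
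\[
\psi^{*}(\eta_{0}+d\arg G)=\eta .
\]
The map $\psi$ preserves $D$, fixes $Q$ and the circles $C$, and is a diffeomorphism outside $Q$.
\end{lem}
\begin{proof}
Let $\delta$ be the distance to $Q$. We first find a smooth vector field $V$ outside $Q$, tangent to $D$ and vanishing on the circles $C$, with $\eta(V)=1$. These conditions are preserved by partitions of unity, so we can argue locally.

Near $C$, take a vector field $\xi$ with $\xi f_{C}=1$ and let $V$ be the appropriate multiple of $f_{C}^{m_{C}}\xi$ by a unit. Near $q\in Q$, take analytic generators $\xi_{1},\xi_{2}$ of the vector fields tangent to $D$ and put
\[
V=\frac{\eta(\xi_{1})\xi_{1}+\eta(\xi_{2})\xi_{2}}{\eta(\xi_{1})^{2}+\eta(\xi_{2})^{2}} .
\]
The functions $|\Gamma|^{2}\eta(\xi_{j})$ are analytic and have no common zero other than $q$. Elsewhere the existence of $V$ is clear. By the \L ojasiewicz inequality there is an integer $k$ such that $1/\Gamma$, $V$ and the first derivatives of $V$ are $O(\delta^{-k})$.

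Fix a large integer $r$. By the Weierstrass theorem, followed by a small correction of finitely many jets, there are regular functions $G$ arbitrarily $C^{r+1}$-close to $\Gamma$ near $K$ and with the same $r$-jets at $Q$. The function $h=\arg(G/\Gamma)$ is then single valued. Together with its derivatives of order at most two, it is bounded by $\varepsilon\delta^{2k+2}$, with $\varepsilon$ as small as we wish. For $0\leq t\leq1$ set
\[
\eta_{t}=\eta+t\,dh,\qquad \zeta_{t}=-\frac{h\,V}{1+t\,Vh}.
\]
Extended by zero to $Q$, the field $\zeta_{t}$ is of class $C^{1}$. It is tangent to $D$, so its flow $\psi_{t}$ is defined near $K$ for $0\leq t\leq1$. Since $\eta_{t}$ is closed and $\eta_{t}(\zeta_{t})=-h$, we have
\[
\frac{d}{dt}\,\psi_{t}^{*}\eta_{t}=\psi_{t}^{*}\bigl(dh+d(\eta_{t}(\zeta_{t}))\bigr)=0 .
\]
We take $\psi=\psi_{1}$.
\end{proof}

\section{Real meromorphic functions}
\label{sec-local}

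The half-branches of a real analytic curve come in pairs, and for this reason the sectorial models of \cite[Sec.~8]{bm} obey a symmetry rule. We show that the rule imposes no topological restriction. The idea is to hide the second member of each pair inside a pencil. We write $z=x+\ic y$.

\begin{maintheorem}
\label{teo-local}
For every sectorial model there are a polynomial $G(x,y)$ with complex coefficients and an integer $n>0$ such that $G$ and $d\arg G$ have no zeroes in a punctured neighborhood of $0\in\R^{2}$, and $(2\pi n)^{-1}d\arg G$ realizes the model. In particular, every sectorial point is topologically equivalent to the foliation by level curves of a real meromorphic function, namely $\im G/\re G$.
\end{maintheorem}
\begin{proof}
Conjugating $G$ exchanges incoming and outgoing pencils, so we can disregard the markings. For the empty word, take a power of $z$. If all weights vanish, the word is $h^{2k}$ and we take $G=1+\ic|z|^{2}\re z^{k}$.

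In the other cases, the gaps of positive weight cut the word into \emph{blocks}. A block is either the letter $e$, to which we assign the order $k=0$, or a run of $k-1\geq1$ letters $h$, to which we assign the order $k$. The blocks of even order are those of odd length, so there is an even number of them. Starting at a gap of positive weight, list all blocks counterclockwise. Group those of even order into consecutive pairs, say $s$ pairs.

\smallskip\noindent
\underline{Step 1}: the divisor.
Blow up the origin, with exceptional circle $E_{0}$ and chart $(x,u)$, where $y=xu$. Then blow up $s$ points $u_{1}<\cdots<u_{s}$ of $E_{0}$, with exceptional circles $E_{j}$ and charts $(a,b)$, where $u=u_{j}+a$ and $x=ab$. Call the resulting surface $M$ and the divisor $D$. Orient $E_{0}$ by $u$ and each $E_{j}$ by $b$.

A small counterclockwise circle around the origin runs twice along $D$. Its \emph{first passage} is in $x>0$ and its \emph{second passage} is in $x<0$. Both follow $E_{0}$ positively. The first passage enters $E_{j}$ through the quadrant $a,b<0$, runs along it negatively, and leaves through the quadrant $a,b>0$. The second passage uses the other two quadrants and runs along $E_{j}$ positively.

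We distribute the blocks, in their order, along the first passage. The $j$-th pair goes to the two quadrants at the corner $E_{0}\cap E_{j}$. Each block of odd order goes to a smooth point of $D$. We also mark, in each gap of positive weight, one more smooth point met by the first passage, which we call a \emph{feeding point}. Let $Q$ be the set of all these points, corners included.

\smallskip\noindent
\underline{Step 2}: germs for the blocks.
At a smooth point of $D$ we use analytic coordinates $(v,u)$ in which $D=\{v=0\}$, the first passage lies in $v>0$, and $u$ increases in the positive direction of $D$. For a block of odd order $k$ put
\[
H=u\prod_{l=1}^{(k-1)/2}(u^{2}-lv).
\]
At a corner carrying blocks of even orders $k$ and $k'$, in this order, put
\[
H=(a+b)\prod_{l=1}^{k/2}\bigl((a-b)^{2}+l(a+b)^{3}\bigr)\prod_{l=1}^{k'/2}\bigl((a-b)^{2}-l(a+b)^{3}\bigr).
\]
In both cases $H$ is reduced, so $dH$ has no zero in a punctured neighborhood. Along each component of $D$, the derivative of $H$ is positive outside the point. In each half-plane or quadrant of the first passage, the number of half-branches of $H=0$ is the order of the corresponding block. In each one of the second passage, this number is $1$.

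The half-branches of $H=0$ bound hyperbolic sectors, and the arcs of $D$ are transversals inside some of them. Consider a half-plane or quadrant containing $k$ half-branches, and contract $D$.
\begin{itemize}
\item If $k=0$, the leaves run from one arc of $D$ to the other, and we get an elliptic sector.
\item If $k=1$, the leaves on either side of the half-branch end on $D$, and the half-branch is an ordinary member of a pencil.
\item If $k\geq2$, we get $k-1$ adjacent hyperbolic sectors, with a pencil on either side.
\end{itemize}

\smallskip\noindent
\underline{Step 3}: germs for the feeding points.
For a rational $w>0$ consider
\[
\nu_{w}=du+\frac{w}{2\pi}\,d\vartheta,\qquad \vartheta=\arg\bigl((u-\ic v^{2})^{2}-v\bigr).
\]
The polynomial in this formula has an isolated real zero at the origin, and $\nu_{w}$ restricts to $du$ on $D$. Its roots in $u$ are $\ic v^{2}\pm\sqrt{v}$. For $v>0$ we get
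\[
\partial_{u}\vartheta=\frac{v^{2}}{(u-\sqrt v)^{2}+v^{4}}+\frac{v^{2}}{(u+\sqrt v)^{2}+v^{4}}>0 ,
\]
and the integral of this function over a fixed interval around $u=0$ tends to $2\pi$ as $v\to0^{+}$. For $v<0$ we get
\[
\partial_{u}\vartheta=g(\sqrt{|v|}+v^{2})-g(\sqrt{|v|}-v^{2}),\qquad g(t)=\frac{t}{u^{2}+t^{2}} .
\]
Since $|g'(t)|\leq t^{-2}$, this is $O(|v|)$, uniformly in $u$.

Therefore $\nu_{w}(\partial_{u})\geq1/2$ in a punctured neighborhood of the point. On both sides of $D$, the leaves are graphs over the $v$-axis and tend to $D$. Those that tend to the feeding point have measure $w$ on the side $v>0$ and measure $0$ on the side $v<0$. Thus replacing $du$ by $\nu_{w}$ adds $w$ to the weight of the pencil met by the first passage and changes nothing else in the model.

\smallskip\noindent
\underline{Step 4}: gluing.
Choose on each circle of $D$ a smooth $1$-form $\beta$, positive outside $Q$, that agrees near $Q$ with the restrictions of the above germs. Its integrals over the arcs of $D\setminus Q$ can be taken rational and arbitrarily small. Each gap of positive weight then receives from $\beta$ less than its prescribed weight. Note that the whole second passage belongs to the initial gap. We use the deficit of each gap as the parameter $w$ at its feeding point.

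In a rectangle around each arc of $D\setminus Q$, extend a primitive of $\beta$ so that, near the two ends, it is a primitive of the chosen germs. This gives a closed form $\eta$ on $W\setminus Q$, where $W$ is a neighborhood of $D$. It restricts to $\beta$, and it has no zeroes if $W$ is small. After the contraction of $D$ it realizes the model, by Steps 2 and 3.

We may assume that $W$ retracts onto $D$. The periods of $\eta$ are then rational, since they are generated by the integrals of $\beta$ and the numbers $w$. For a suitable integer $n$, we thus have $2\pi n\eta=d\Theta$ with $\Theta\colon W\setminus Q\to\R/2\pi\Z$, and all the numbers $nw$ are integers. Put $\Gamma=\rho e^{\ic\Theta}$. Here $\rho$ is smooth and positive outside $Q$, equals $|(u-\ic v^{2})^{2}-v|^{nw}$ near each feeding point, and equals $1$ near the other points of $Q$. Then $\Gamma$ is analytic near $Q$.

Lemma \ref{lem-approximation} replaces $\Gamma$ by a regular function $G$ on $M$. The homeomorphism $\psi$ preserves $D$, so it descends to $(\R^{2},0)$. Finally, $G$ is the quotient of a complex polynomial by a real polynomial that is positive outside the origin. The denominator does not affect $d\arg G$, and we discard it.
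\end{proof}

We shall also need, for $k\geq1$ and $c\in\R$, the \emph{twisted saddle} with multivalued first integral
\begin{equation}
\label{eq-twisted}
H=|z|^{2}\,\re(z^{k})\,e^{c\arg z}.
\end{equation}
The form $e^{-c\arg z}dH$ is polynomial and has an isolated zero. It has $2k$ hyperbolic sectors, and one blow-up reduces it to hyperbolic saddles. The measure $|dH|$ is multiplied by $e^{2\pi c}$ after one turn around the origin.

\section{Transverse measures and smooth models}
\label{sec-smooth}

In this section we fix a flow of finite type and put $U=\Sp\setminus(P\cup L\cup\Lambda)$.

\subsection{Transverse measures}

\begin{lem}
\label{lem-transversal}
Consider a non-singular orbit and a side of it that is not a spiral side. A short half-transversal on this side meets each orbit at most once.
\end{lem}
\begin{proof}
This is clear if the orbit is closed, or is an edge of a polycycle on that side, for then the return map is the identity. Otherwise the sequence of its successors is finite, because there are finitely many hyperbolic sectors and distinct orbits have distinct successors. An orbit that starts on a short half-transversal follows this sequence closely and then stays in the final end of its last member. This end is a pencil or a spiral side. In neither case does the orbit come back to the half-transversal.
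\end{proof}

The \emph{flux} of a spiral side is the measure of the set of orbits that spiral onto it.

\begin{prop}
\label{prop-measure}
There is a transverse measure $m$ on $U$ that is finite on every transversal meeting each orbit at most once. It can be chosen so that all weights of pencils are rational and the two sides of each limit cycle have the same flux.
\end{prop}
\begin{proof}
Take a sequence of open transversals $\sigma_{j}\subset U$ that together meet all orbits of $U$. Choose on each of them a probability measure $\mu_{j}$ without atoms and with full support. Then $\mu=\sum2^{-j}\mu_{j}$ defines a finite measure on the set of orbits. For a Borel subset $\sigma$ of a transversal, put
\[
m(\sigma)=\int\#(\gamma\cap\sigma)\,d\mu(\gamma).
\]
This is holonomy invariant, has no atoms and has full support. It is finite on transversals that meet each orbit at most once, hence locally finite by Lemma \ref{lem-transversal}.

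The non-closed orbits fall into finitely many Borel classes, according to their two ends. Multiply $\mu$ by a constant on each class of positive mass, so that its mass becomes $1$. All weights and fluxes are now integers. The components of $\Sp\setminus L$ are the vertices of a tree whose edges are the limit cycles. We can therefore multiply $\mu$ by a positive rational number on each component so as to equalize the fluxes across each limit cycle.
\end{proof}

On a half-transversal in a spiral side, a fundamental domain of the return map has measure equal to the flux. Hence a primitive $H$ of $m$ tends to infinity at the limit set, and the return map acts on $H$ as a translation by the flux, up to sign.

\subsection{Smooth models}

A \emph{transverse atlas} is a family of continuous local first integrals, defined on flow boxes and injective on their transversals, any two of which differ locally by a $C^{\infty}$ diffeomorphism. A smooth structure is \emph{adapted} to the atlas if these functions are smooth submersions.

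\begin{lem}
\label{lem-smoothing}
Let $K\subset\Sp$ be a compact neighborhood of $P\cup L$, and let a transverse atlas be given on $\Sp\setminus(P\cup L)$. An adapted smooth structure given near $K$ agrees, near $K$, with an adapted smooth structure on $\Sp$.
\end{lem}
\begin{proof}
By induction, it suffices to extend the structure to a neighborhood of $K\cup B$, where $B$ is a compact subset of a flow box $O$. Let $(H,u)$ be coordinates on $O$, with $H$ in the atlas and $u$ strictly increasing along the orbits. On the part $O'$ of $O$ where the smooth structure is already defined, take a smooth vector field $T$ directing the orbits, with local flow $\tau_{s}$. Let $\chi\geq0$ be smooth, compactly supported in $O'$ and positive on $K\cap B$. With a smooth probability density $\kappa$ supported in $[-1,1]$, put
\[
u_{1}(z)=\int\kappa(s)\,u\bigl(\tau_{\varepsilon\chi(z)s}(z)\bigr)\,ds .
\]
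For small $\varepsilon$, the maps $z\mapsto\tau_{\varepsilon\chi(z)s}(z)$ are increasing on each orbit of $O$. Hence $u_{1}$ is continuous and strictly increasing along the orbits. Where $\chi>0$, it is an average of $u$ against a smooth kernel along the orbit, and $Tu_{1}$ is continuous and positive.

Take a cutoff function $\chi_{1}$ with compact support in $\{\chi>0\}$, equal to $1$ near $K\cap B$. Convolution in smooth flow boxes gives a smooth $v$ such that $(v,Tv)$ is uniformly close to $(u_{1},Tu_{1})$ on the support of $\chi_{1}$. Then $u_{2}=u_{1}+\chi_{1}(v-u_{1})$ is strictly increasing along the orbits, and $(H,u_{2})$ is a chart on $O$ which is smooth near $K\cap B$. Restricted to a small neighborhood of $B$, it is compatible with the given structure on a small neighborhood of $K$.
\end{proof}

\begin{prop}
\label{prop-model}
A flow of finite type is topologically equivalent to a smooth vector field $X$ on $\Sp$ with the following properties.
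\begin{enumerate}[label=(M.\arabic*)]
\item Near each singular point, $X$ coincides with a regular vector field on $\Sp$. In a stereographic coordinate it has a local first integral $H$ which is either \eqref{eq-twisted} or $\arg G$. Here $G$ is given by Theorem \ref{teo-local}, or $G=1+\ic|z|^{2}$ at a center.
\item Each limit cycle $C$ is the zero set of a polynomial $f_{C}$, with $df_{C}\neq0$ along $C$. Near $C$, the field $X$ is tangent to
\begin{equation}
\label{eq-cycle}
df_{C}/f_{C}^{m_{C}}+c\,d\theta .
\end{equation}
Here $c\neq0$, $\theta$ is a smooth angular coordinate, $m_{C}=2$ if $C$ is semistable and $m_{C}=1$ otherwise.
\item The return map of each limit polycycle is linear, with multiplier different from $1$, in a smooth coordinate on a transversal.
\item If there is no limit polycycle, $X$ is tangent to a smooth closed form $\eta$ without zeroes on $\Sp\setminus(P\cup L)$. Near each singular point, $\eta$ is a rational multiple of $(2\pi)^{-1}d\arg G$. Near each limit cycle, it is \eqref{eq-cycle} up to sign.
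\end{enumerate}
\end{prop}
\begin{proof}
Let $m$ be the measure of Proposition \ref{prop-measure}. Its local primitives form a transverse atlas on $U$.

Near a limit cycle, consider the form $df/f^{m_{C}}+c\,d\theta$, with $\theta\in\R/\Z$ and $|c|$ equal to the common flux of the two sides. For the right sign of $c$, its return map is conjugate to that of the limit cycle by a map preserving the transverse measures. Suspending the conjugacy, we get a chart near the limit cycle. Near a singular point outside $\Lambda$, Theorem \ref{teo-local} and Lemma \ref{lem-uniqueness} give a chart in which $m=(2\pi n)^{-1}|d\arg G|$.

\smallskip\noindent
\underline{Case 1}: $\Lambda=\emptyset$.
Lemma \ref{lem-smoothing} extends these charts to a smooth structure on the sphere. The primitives of $m$ that increase from right to left define a smooth closed form on $U$. Multiply it by a sign on each component of $\Sp\setminus L$, in such a way that the sign changes exactly across the limit cycles with $m_{C}=1$. The result is the form $\eta$ in (M.4).

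\smallskip\noindent
\underline{Case 2}: $\Lambda\neq\emptyset$.
Cut the annulus of each limit polycycle along a transversal that ends at a singular point, inside one of the hyperbolic sectors of the polycycle. On the cut annulus take a primitive $H$ of $m$ tending to $+\infty$ at the polycycle, and put $y=e^{-H}$. On a side of an edge in $\Lambda$ that is not a spiral side, let $y$ be the $m$-distance to the edge. It is finite by Lemma \ref{lem-transversal}. Along each edge in $\Lambda$, we add to the atlas the function equal to $y$ on the left and to $-y$ on the right. In these coordinates, the passage through a hyperbolic sector is the identity, or the multiplication by a constant different from $1$ if the sector was cut. This gives (M.3).

It remains to find an adapted chart at a singular point $p\in\Lambda$. Consider the measure $|dy|$ on the hyperbolic sectors at $p$ that belong to limit polycycles, and the measure $m$ on the other sectors. Go once around $p$, multiplying by constants to compensate for the cuts. We obtain a transverse measure for the foliation restricted to a neighborhood of $p$. It has a smooth positive density in the atlas, except that it may return multiplied by a constant.

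Suppose that $p$ has a parabolic sector. Multiply the measure by a smooth positive function of the orbit that varies only inside the parabolic sectors. We can choose it to remove the discrepancy and to make all weights rational. Theorem \ref{teo-local} and Lemma \ref{lem-uniqueness} then give the chart.

Suppose instead that all sectors at $p$ are hyperbolic. Choose $c$ in \eqref{eq-twisted} so as to produce the same discrepancy. The construction of Lemma \ref{lem-uniqueness}, applied after cutting along a separatrix, gives the chart. Lemma \ref{lem-smoothing} now provides the smooth structure.

\smallskip
In both cases the smooth surface obtained is diffeomorphic to $\Sp$. By the disc theorem, we can arrange that the charts at the singular points become stereographic coordinates. The coordinate $f$ near a limit cycle $C$ extends to a smooth function that vanishes only on $C$. If $f_{C}$ is a polynomial $C^{1}$-close to it, a diffeomorphism supported near $C$ changes $f$ into $f_{C}$ in a smaller neighborhood. Finally, a partition of unity gives a vector field $X$ that directs the orbits and satisfies (M.1).
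\end{proof}

\section{Global logarithmic models}
\label{sec-log}

\begin{maintheorem}
\label{teo-log-model}
A flow of finite type without limit polycycles is topologically equivalent to a polynomial vector field tangent to a closed rational $1$-form
\begin{equation}
\label{eq-darboux}
d\arg G+\sum_{C}a_{C}\,\frac{df_{C}}{f_{C}^{m_{C}}}.
\end{equation}
Here $G$ is a complex polynomial vanishing on $\Sp$ only at singular points. The sum runs over the limit cycles $C=\{f_{C}=0\}$, with $a_{C}\in\R^{*}$, with $m_{C}=2$ if $C$ is semistable and with $m_{C}=1$ otherwise. Thus the vector field has a Darboux first integral, and the form is logarithmic if there is no semistable limit cycle.
\end{maintheorem}
\begin{proof}
Take the form $\eta$ of (M.4). After multiplying it by $2\pi n$ for a suitable integer $n$, it equals $d\arg G_{p}$ near each $p\in P$. Here $G_{p}$ is a polynomial in the stereographic coordinate, without zeroes in a punctured neighborhood of $p$. Let $\eta_{0}=\sum a_{C}\,df_{C}/f_{C}^{m_{C}}$ be the sum of the polar parts of $\eta$ along the limit cycles.

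The form $\eta-\eta_{0}$ is smooth and closed on $\Sp\setminus P$. Its periods lie in $2\pi\Z$, since they are generated by those around the points of $P$. Hence $\eta-\eta_{0}=d\Theta$ for some $\Theta\colon\Sp\setminus P\to\R/2\pi\Z$. Put $\Gamma=\rho e^{\ic\Theta}$, where $\rho$ is smooth and positive outside $P$ and equals $|G_{p}|$ near $p$. Near $p$, the function $\Gamma$ is the product of $G_{p}$ by an analytic unit.

Lemma \ref{lem-approximation}, with $Q=P$, shows that $\eta$ is the pull-back of a form $\eta'$ as in \eqref{eq-darboux}. We may take $G$ polynomial, by discarding a positive denominator. Multiply $\eta'$ by $|G|^{2}\prod f_{C}^{m_{C}}$ and by the squares of the Euclidean distances to the points of $P$. The result is a polynomial $1$-form that vanishes exactly on $P$. Its dual vector field, or the opposite one, is the required field.
\end{proof}

In particular, every structurally stable flow on the sphere has a logarithmic model. When there are no limit cycles we obtain the following characterization.

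\begin{maintheorem}
\label{teo-rational}
A flow is topologically equivalent to a polynomial vector field with a non-constant rational first integral if and only if it is of finite type and has neither limit cycles nor limit polycycles. In this case the first integral can be chosen to be a submersion $\Sp\setminus P\to\Pe$.
\end{maintheorem}
\begin{proof}
If the conditions hold, the sum in \eqref{eq-darboux} is empty and we take $\im G/\re G$. Conversely, if there is a rational first integral, each orbit lies in an algebraic curve. It then meets a short generic analytic transversal in finitely many points, so it cannot spiral onto a cycle or a polycycle.
\end{proof}

The hypothesis on limit polycycles cannot be dropped from Theorem \ref{teo-log-model}. Call two separatrices \emph{linked} if one can pass from one to the other through finitely many hyperbolic sectors, on either side.

\begin{prop}
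\label{prop-obstruction}
Suppose that an edge of a limit polycycle is linked to a separatrix that spirals onto a limit cycle or a limit polycycle. Then the flow is not topologically equivalent to an analytic vector field tangent to a non-zero closed meromorphic $1$-form.
\end{prop}
\begin{proof}
Suppose that $\eta$ is such a form. In an analytic flow box with first integral $H$ we have $\eta=g(H)\,dH$, with $g$ meromorphic. Thus $|\eta|$ is holonomy invariant. An orbit is a pole of $\eta$ if and only if short half-transversals at it have infinite measure, and this condition does not depend on the side.

On a spiral side there are infinitely many disjoint fundamental domains with the same positive measure. So the edges of a limit polycycle are poles. The passage through a hyperbolic sector preserves the measure, so every separatrix linked to them is a pole too. But poles do not accumulate in a flow box, so they cannot spiral.
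\end{proof}

\section{Polynomial vector fields}
\label{sec-polynomial}

We shall use the classification theorem of Leontovich and Maier \cite[Chs.~X and XI]{algm}; see also \cite{neumann,ej}. The \emph{scheme} of a flow of finite type without period annuli consists of the following data:
\begin{itemize}
\item for each singular point, the cyclic order of its hyperbolic and elliptic sectors and of the halves of separatrices that tend to it;
\item the limit cycles and limit polycycles, with their directions and mutual positions, and, for each spiral side, its stability and the cyclic order of the separatrices that spiral onto it;
\item the pairs of ends that are joined by an annulus of orbits containing no separatrix.
\end{itemize}
The theorem asserts that two such flows of class $C^{1}$ are topologically equivalent if some bijection between their singular points, limit cycles and separatrices preserves these data.

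\begin{maintheorem}
\label{teo-polynomial}
A flow without period annuli is topologically equivalent to a polynomial vector field if and only if it is of finite type.
\end{maintheorem}
\begin{proof}
Only the sufficiency needs a proof. Take the vector field $X$ of Proposition \ref{prop-model}.

We first modify $X$ near each limit cycle $C$. Write $f=f_{C}$, and let $X_{f}$ be the Hamiltonian field of $f$, with the sign that makes it run along $C$ in the direction of $X$. Put
\[
X_{C}=X_{f}\pm f^{m_{C}}\nabla f,
\]
with the sign for which $X_{C}f$ and $Xf$ have the same sign near $C$. Interpolating between $X$ and $X_{C}$ in a thin annulus does not change the scheme. We may therefore assume that $X=X_{C}$ near $C$.

Fix a large integer $N$. For $p\in P$ let $F_{p}$ be the $2N$-th power of the Euclidean distance to $p$, and for a limit cycle let $F_{C}=f_{C}^{4}$. Let $F$ be the product of all these polynomials. We consider the perturbations
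\begin{equation}
\label{eq-perturbation}
Y=X+FZ,\qquad \|Z\|_{C^{1}}<\varepsilon ,
\end{equation}
with $\varepsilon$ small. Since $Yf_{C}=\pm f_{C}^{m_{C}}|\nabla f_{C}|^{2}+O(\varepsilon f_{C}^{4})$, each limit cycle persists with the same stability on each side. A fixed annulus around it contains no other closed orbit.

\begin{assertion}
\label{as-local}
In a fixed neighborhood of each $p\in P$, the field $Y$ has the same sectorial decomposition as $X$. The boundaries of its hyperbolic sectors depend continuously on $Z$.
\end{assertion}
\begin{proof}
By (M.1), the germ of $X$ at $p$ is a twisted saddle or has a meromorphic first integral. Take a sequence of real blow-ups, with divisor $D$, that reduces its singularities and makes the ideal of its coefficients monomial. The lift of $X$ is locally $\mu\tilde X$, where $\mu$ is a monomial, with integer exponents, in the equations of $D$. Each component of $D$ is invariant by $\tilde X$ or everywhere transverse to it, and the singular points of $\tilde X$ on $D$ are hyperbolic saddles.

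The sectors are read off from this picture, as in \cite[Sec.~8]{bm}. Pencils of positive weight come from the transverse components. A hyperbolic sector corresponds to a chain of invariant arcs of $D$ that joins two saddles, each having a separatrix transverse to $D$.

The lift of $Z$ has poles of bounded order along $D$. Hence, for large $N$, the lift of $Y$ is $\mu\tilde Y$, where $\tilde Y-\tilde X$ is $C^{1}$-small and vanishes to second order along $D$. The invariant components, the transverse components and the saddles are thus unchanged. The stable manifold theorem gives the continuous dependence.
\end{proof}

Let $\gamma_{1},\ldots,\gamma_{r}$ be the connections of $X$, and choose a transversal $\sigma_{j}$ to each of them. By Assertion \ref{as-local}, the two halves of $\gamma_{j}$ continue to separatrices of $Y$. Let $s_{j}(Y)$ be the signed distance between the points where they meet $\sigma_{j}$. It depends continuously on $Z$.

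\begin{assertion}
\label{as-polycycle}
Suppose that $s_{j}(Y)=0$ for all $j$. Then each limit polycycle of $X$ continues to a limit polycycle of $Y$ with the same stability. All orbits between it and a fixed transverse circle spiral onto it.
\end{assertion}
\begin{proof}
The return map is a composition of transitions along the edges and passages through hyperbolic sectors. The former are $C^{1}$-close to those of $X$. Let us estimate the latter.

Near a sector at $p$, fix a determination of the first integral $H$ in (M.1), and define an area form $\Omega$ by $i_{X}\Omega=dH$. Up to sign, its density is a positive rational function on a punctured neighborhood of $p$, multiplied by $e^{c\arg z}$ in the twisted case. The logarithmic derivatives of this density grow at most like a power of $1/|z|$. Since $\dv_{\Omega}X=0$, we get
\[
\dv_{\Omega}Y=O(\varepsilon|z|^{2N-k}),
\]
with $k$ independent of $N$. By Liouville's formula, the derivative of the passage map of $Y$, measured by $i_{Y}\Omega$ on the two transversals, is
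\[
\exp\int\dv_{\Omega}Y\,dt ,
\]
where the integral is taken along the orbit.

Let $\tau$ be the time of $\tilde Y$, so that $|dt|=|d\tau|/|\mu|$. For large $N$, the function $\dv_{\Omega}Y/|\mu|$ is bounded by a constant times $\varepsilon$ times the distance to $D$. The orbit passes once near each saddle of the chain and spends a bounded time $\tau$ elsewhere. During a passage near a hyperbolic saddle, the integral of the distance to the saddle is uniformly bounded. So the integral above is $O(\varepsilon)$, uniformly for all orbits that cross the sector.

By (M.3), the derivative of the return map of $Y$ is therefore uniformly close to a constant $\lambda\neq1$ on a half-transversal of fixed length. Since the connections persist, this map fixes the endpoint of the half-transversal. Hence it is a contraction or an expansion, as it is for $X$. Take as transverse circle one for $X$ that lies close to the polycycle.
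\end{proof}

\begin{assertion}
\label{as-equivalence}
If $\varepsilon$ is small and $s_{j}(Y)=0$ for all $j$, then $Y$ is topologically equivalent to $X$.
\end{assertion}
\begin{proof}
Consider a half of a separatrix of $X$ that does not bound a hyperbolic sector. In finite time it crosses either a transversal in the interior of a pencil or the transverse circle of a spiral side. This crossing persists for $Y$, and so does the order of the finitely many crossings on each transversal. Thus $Y$ has no new connections, and its separatrices have the same ends and cyclic orders as those of $X$.

We claim that $Y$ has no new closed orbit. Otherwise there are fields $Y_{n}$ as in the statement, with $Z_{n}\to0$, having closed orbits $\delta_{n}$ that are not contained in $L$. These orbits do not enter the annuli of the spiral sides. By Assertion \ref{as-local}, they are not contained in a fixed small neighborhood of a singular point. So we may assume that points $x_{n}\in\delta_{n}$ converge to some $x\notin P\cup L$.

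If the positive $X$-orbit of $x$ does not bound a hyperbolic sector, it enters the interior of a pencil or the annulus of a spiral side. Then so does $\delta_{n}$, which is impossible. Otherwise, we may assume that all $x_{n}$ lie on the same side of the corresponding separatrix of $Y_{n}$. Since the connections persist, $\delta_{n}$ follows the sequence of successors on this side. If the sequence is cyclic, it is a limit polycycle, because $X$ has no period annuli. This contradicts Assertion \ref{as-polycycle}. If the sequence is finite, $\delta_{n}$ enters a pencil or the annulus of a spiral side, which is again impossible. The claim follows.

Finally, an annulus of orbits without separatrices is detected by a compact family of arcs that join two transverse circles, so it persists. Hence $Y$ is of finite type and has the same scheme as $X$.
\end{proof}

It remains to find a regular vector field $Y$ of the form \eqref{eq-perturbation} with all $s_{j}(Y)=0$. Write $F=\prod F_{i}$, with the factors defined above. They are non-negative and have disjoint zero sets, so $S=\sum F/F_{i}$ is positive. Near the zero set of $F_{i}$, the field $X$ equals a regular vector field $X_{i}$. Put
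\[
X_{0}=\frac1S\sum_{i}\frac{F}{F_{i}}\,X_{i},\qquad Z_{0}=\frac1S\sum_{i}\frac{X-X_{i}}{F_{i}} .
\]
Then $X_{0}$ is regular, $Z_{0}$ is smooth, and $X=X_{0}+FZ_{0}$.

For each $j$, choose a small flow box on $\gamma_{j}$, just before $\sigma_{j}$, that avoids $P$, $L$ and the other connections. Take a smooth field $Z_{j}$ supported in this box that pushes the orbits to one side of $\gamma_{j}$. With the appropriate choice of side, $s_{j}(X+F\sum t_{l}Z_{l})$ has the sign of $t_{j}$ for all small $t\in\R^{r}$. Fix a cube $[-b,b]^{r}$ on which this holds and $\|\sum t_{l}Z_{l}\|_{C^{1}}<\varepsilon/2$.

Approximate $Z_{0},\ldots,Z_{r}$ in the $C^{1}$ norm by polynomial vector fields $Z_{0}',\ldots,Z_{r}'$, and set
\[
Y_{t}=X_{0}+F\Bigl(Z_{0}'+\sum_{l=1}^{r}t_{l}Z_{l}'\Bigr).
\]
If the approximations are good enough, every $Y_{t}$ with $t$ in the cube is of the form \eqref{eq-perturbation}, and $s_{j}(Y_{t})$ has the sign of $t_{j}$ on the faces $t_{j}=\pm b$. By the Poincar\'e--Miranda theorem, there is $t$ for which all $s_{j}(Y_{t})$ vanish. By Assertion \ref{as-equivalence}, this $Y_{t}$ is topologically equivalent to $X$. Multiplying it by its positive denominator, we obtain a polynomial vector field.
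\end{proof}

\section{Examples}
\label{sec-examples}

\begin{example}
The decomposition of a saddle-node is the word $hh$, with one gap of weight zero and one of positive weight. It has a single block, of order $3$. The germ $u(u^{2}-v)$ in the proof of Theorem \ref{teo-local} suggests the function
\[
\frac{y\,(y^{2}-x^{3})}{x\,(x^{2}+y^{2})}=\frac{u\,(u^{2}-x)}{1+u^{2}},\qquad y=xu .
\]
Its restriction to the exceptional circle, viewed as a map to $\Pe$, is a local diffeomorphism outside $u=0$. Hence its level curves form two hyperbolic sectors, bounded by the cusp $y^{2}=x^{3}$ and the positive $x$-axis, and one parabolic sector. The negative $x$-axis is hidden in the parabolic sector.
\end{example}

\begin{example}
Consider a saddle with two loops, with a source inside each loop and a sink outside. Suppose that the two inner polycycles are attracting and the outer one is repelling, with multipliers $\lambda_{1},\lambda_{2}<1<\lambda_{3}$. A single valued local first integral at the saddle would force $\lambda_{3}=\lambda_{1}\lambda_{2}$. The twisted saddle \eqref{eq-twisted}, with $k=2$, replaces this relation by $\lambda_{3}=e^{\pm2\pi c}\lambda_{1}\lambda_{2}$, which can be solved for $c$. This is why the proof of Theorem \ref{teo-polynomial} needs no condition on the polycycles.
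\end{example}

\begin{example}
Take a saddle with one loop, which attracts the orbits of a source placed inside it. Let the other stable separatrix come from a second source, and let the other unstable separatrix spiral onto a limit cycle surrounding a third source. By Theorem \ref{teo-polynomial}, this is the phase portrait of a polynomial vector field. The spiraling separatrix is linked to the loop. So, by Proposition \ref{prop-obstruction}, no analytic vector field with this portrait is tangent to a closed meromorphic form.

Suppose now that the interior of the loop is filled with the closed orbits of a center. Then the loop is no longer a limit polycycle, and Theorem \ref{teo-log-model} gives a logarithmic model.
\end{example}

A flow may combine the obstruction of the last example with a period annulus elsewhere. Closed forms are then excluded, and the perturbations used in Section \ref{sec-polynomial} need not preserve the annulus. We do not know whether all such flows are topologically equivalent to polynomial vector fields.

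\end{document}
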